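# A short proof of Shirane's theorem on Shimada's curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shirane proved that two of Shimada's plane curves of type $(b,m)$ form a Zariski pair exactly when they lie in different connected components of their family. We give a short, self-contained proof. Restricted to the cubic component, the equation of the other component is the $m$-th power of a quotient of theta functions. One winding-number computation shows that the order of the multiplier of this quotient is a topological invariant. The same formula shows that the curves with a given order form a connected family.

## 1. Introduction

Fix positive integers $b=mn$ with $b\ge4$. A curve $R=B+E$ in the complex projective plane $\mathbb P^2$ is *of type $(b,m)$* if $B$ is a smooth curve of degree $b$, $E$ is a smooth cubic, and $B$ meets $E$ in $3n$ points, each with multiplicity $m$. Let $\mathcal F$ be the set of these curves in the projective space of curves of degree $b+3$.

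All members of $\mathcal F$ have the same combinatorial data. So $R_1,R_2\in\mathcal F$ form a *Zariski pair* precisely when no homeomorphism of $\mathbb P^2$ carries $R_1$ onto $R_2$.

**Theorem** (Shirane [7]). *Two curves of type $(b,m)$ form a Zariski pair if and only if they lie in different connected components of $\mathcal F$.*

### Previous work

Shimada [6] introduced these curves. He showed that the components of $\mathcal F$ are indexed by the order $\mu\mid m$ of a torsion class in $\operatorname{Pic}^0(E)$. He also showed that $\pi_1(\mathbb P^2\setminus R)$ does not distinguish the components.

Shirane [7] takes the $m$-fold cyclic cover of $\mathbb P^2$ branched along $B$. He shows that the number of irreducible components over $E$, the *splitting number*, is a topological invariant. He finds its value $m/\mu$ by resolving $B+E$, normalizing the cover over the blown-up surface, and comparing with the cover defined by a torsion line bundle. He then applies Shimada's classification.

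Guerville-Ballé and Meilhan [3] introduced a homological *linking invariant* of reducible curves. Guerville-Ballé and Shirane [4] showed that it also distinguishes Shimada's curves. They obtain its value by proving it equivalent to the splitting number and quoting Shirane's computation. The generalizations by Shirane [8] and by Artal Bartolo, Bannai, Shirane and Tokunaga [1] also go through branched covers. Takahashi and Tokunaga [5] give an algebraic algorithm for constructing explicit examples.

### What is new

The contribution is the proof. Our invariant is the index
$$
i(R)=\big[\,H_1(\mathbb P^2\setminus B):\ \text{image of } H_1(E\setminus B)\,\big],
$$
where homology has integer coefficients. It is a form of the linking invariant of [3, 4]. The new step is to put the curve in a normal form (Lemma 1), from which both required facts can be read off.

* The value $i(R)=m/\mu$ is a winding-number computation (Proposition 3). This replaces the theory of splitting numbers. No branched cover, blow-up, normalization or line bundle is used.
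* The curves with a given $\mu$ form a connected family (Proposition 4). So Shimada's classification, which the earlier proofs quote, is obtained along the way.

Sections 2–4 prove that curves in different components form a Zariski pair. The converse is the standard topological triviality of an equisingular family, which [7] treats as clear. We prove it in the appendix for completeness. The proof of the Theorem uses no result from the papers above.

## 2. A normal form

We use the following classical facts. For the function theory, see [9, Chapters XX–XXI].

**(a)** Every smooth cubic is projectively equivalent to a Weierstrass cubic $E$, identified with a torus $\mathbb C/\Lambda$ by $z\mapsto[\wp(z):\wp'(z):1]$. The line at infinity cuts out the divisor $3[0]$ on $E$. Hence, if $B=\{F=0\}$ has degree $b$ and does not contain $E$, the elliptic function $F(\wp,\wp',1)$ has divisor $B|_E-3b[0]$.

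**(b)** The zeros and the poles of a nonzero elliptic function have the same sum modulo $\Lambda$. An elliptic function with at most one pole on $\mathbb C/\Lambda$, counted with multiplicity, is constant.

**(c)** Let $\Lambda=\mathbb Z+\mathbb Z\tau$ with $\operatorname{Im}\tau>0$. Jacobi's function $\theta(z)=\vartheta_1(\pi z\mid\tau)$ is holomorphic in $(z,\tau)$. As a function of $z$, it has simple zeros at the points of $\Lambda$ and no others. It satisfies
$$
\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\,\theta(z).
$$

Write $E_\tau=\{G_\tau=0\}$ for the Weierstrass cubic of $\mathbb Z+\mathbb Z\tau$. The coefficients of the Weierstrass equation $G_\tau$ are holomorphic in $\tau$.

For a positive divisor $\mu$ of $m$, put
$$
T_\mu=\Big\{\xi=(\tau,z_1,\dots,z_{3n})\in\mathbb C^{3n+1}\ :\ \operatorname{Im}\tau>0,\ \ z_1+\dots+z_{3n}=\tfrac1\mu\Big\}.
$$
For $\xi\in T_\mu$, put
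$$
g_\xi(z)=\prod_{j=1}^{3n}\frac{\theta(z-z_j)}{\theta(z)}.
$$
By (c),
$$
g_\xi(z+1)=g_\xi(z),\qquad g_\xi(z+\tau)=e^{2\pi i/\mu}\,g_\xi(z).\tag{1}
$$
Thus $g_\xi^m$ is an elliptic function with divisor $m\sum_j[z_j]-3b[0]$.

Let $\mathcal F(\mu)$ be the set of curves of type $(b,m)$ that, after a projective transformation, have the form
$$
E=E_\tau,\qquad B=\{F=0\},\qquad F(\wp,\wp',1)=g_\xi^{\,m}\quad\text{for some }\xi\in T_\mu.\tag{2}
$$

**Lemma 1.** *Every curve of type $(b,m)$ lies in $\mathcal F(\mu)$ for some $\mu\mid m$.*

*Proof.* Take $E=\mathbb C/\Lambda$ as in (a), and let $z_1,\dots,z_{3n}\in\mathbb C$ represent the points of $B\cap E$. Then $F(\wp,\wp',1)$ has divisor $m\sum_j[z_j]-3b[0]$. By (b), the sum $s=\sum_j z_j$ satisfies $ms\in\Lambda$. So the order $\mu$ of $s$ in $\mathbb C/\Lambda$ divides $m$.

Choose a basis $\omega_1,\omega_2$ of $\Lambda$ with $\mu s=d\omega_1$ for some $d\in\mathbb Z$. Since $s$ has order $\mu$, we have $\gcd(d,\mu)=1$. Hence $\omega=d\omega_1+\mu\omega_2$ is a primitive vector of $\Lambda$, and $s\equiv\omega/\mu\pmod\Lambda$.

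Divide $z$ and $\Lambda$ by $\omega$. This multiplies $\wp$ and $\wp'$ by constants, so it amounts to a projective transformation. Now $\Lambda=\mathbb Z+\mathbb Z\tau$ for some $\tau$ with $\operatorname{Im}\tau>0$, and $s\equiv1/\mu$. Add a period to $z_1$ so that $s=1/\mu$. The elliptic functions $F(\wp,\wp',1)$ and $g_\xi^m$ have the same divisor, so they agree after we rescale $F$. ∎

## 3. The topology determines $\mu$

We recall the standard description of $H_1(\mathbb P^2\setminus B)$. Put $f(x,y)=F(x,y,1)$.

**Lemma 2.** *There is an isomorphism $H_1(\mathbb P^2\setminus B)\cong\mathbb Z/b$ that sends each loop $\gamma$ in $\mathbb C^2\setminus B$ to the winding number of $f\circ\gamma$ about $0$, taken modulo $b$.*

*Proof.* Consider the exact sequence
$$
H_2(\mathbb P^2)\to H_2(\mathbb P^2,\mathbb P^2\setminus B)\to H_1(\mathbb P^2\setminus B)\to H_1(\mathbb P^2)=0 .
$$
As $B$ is smooth and connected, intersection with $B$ identifies the second group with $\mathbb Z$ (the Thom isomorphism). The first group is generated by a line, which maps to $b$. So the third group is $\mathbb Z/b$, and the class of $\gamma$ is the intersection number of $B$ with any disc bounded by $\gamma$.

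Take the disc in $\mathbb C^2$, transverse to $B$. The intersection number is then the signed count of the zeros of $f$ on the disc, which is the winding number of $f\circ\gamma$. ∎

**Proposition 3.** *If $R\in\mathcal F(\mu)$, then $i(R)=m/\mu$.*

*Proof.* We may assume (2). Every class in $H_1(E\setminus B)$ is represented by a loop that misses the point at infinity. Such loops are the images of the paths in $\mathbb C$ that run from a point $z$ to a point $z+k+l\tau$, with $k,l\in\mathbb Z$, and avoid the zeros and poles of $g_\xi$.

By (1), the argument of $g_\xi$ changes along such a path by $2\pi(l/\mu+r)$ for some $r\in\mathbb Z$. Every pair $(l,r)$ occurs, because we may choose $l$ freely and then insert turns around a simple zero of $g_\xi$. Since $f=g_\xi^m$ on $E$, the winding number of $f$ along the loop is
$$
m\Big(\frac l\mu+r\Big)=\frac m\mu\,(l+\mu r).
$$
These numbers are exactly the multiples of $m/\mu$. By Lemma 2, the image of $H_1(E\setminus B)$ is the subgroup of $\mathbb Z/b$ generated by $m/\mu$. As $m/\mu$ divides $b$, this subgroup has index $m/\mu$. ∎

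## 4. The number $\mu$ determines the component

**Proposition 4.** *Each $\mathcal F(\mu)$ is connected.*

*Proof.* We solve (2) for $F$. The monomials $\wp^k(\wp')^l$ with $0\le k\le2$ and $0\le l\le b-k$ have leading terms $(-2)^lz^{-2k-3l}$ at $z=0$. Their pole orders are $0,2,3,\dots,3b$, each occurring once.

The function $g_\xi^m$ has poles only on $\Lambda$, of order at most $3b$. Subtract multiples of these monomials from it to remove, in turn, its Laurent terms in $z^{-3b},\dots,z^{-2}$ and $z^0$. By (b), the remainder is zero. The multiples are holomorphic in $\xi$, because all the Laurent coefficients involved are. Homogenizing gives a form $F_\xi$ of degree $b$, holomorphic in $\xi$, with $F_\xi(\wp,\wp',1)=g_\xi^m$.

The solutions of (2) are therefore the forms
$$
F=F_\xi+Q\,G_\tau,\qquad Q\in V,
$$
where $V$ is the vector space of forms of degree $b-3$. Such an $F$ cuts out the divisor $m\sum_j[z_j]$ on $E_\tau$. So $\{FG_\tau=0\}$ is of type $(b,m)$ exactly when $F$ is nonsingular and the $z_j$ are distinct modulo $\Lambda$. This says that the holomorphic function
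$$
\Delta(\xi,Q)=\operatorname{disc}(F_\xi+QG_\tau)\prod_{j<k}\theta(z_j-z_k)
$$
does not vanish, where $\operatorname{disc}$ is the discriminant of a ternary form.

The set $T_\mu\times V$ is a convex open subset of a complex affine space. Removing the zero set of a holomorphic function does not disconnect it. Hence $\mathcal F(\mu)$ is a continuous image of the connected space $\mathrm{PGL}_3(\mathbb C)\times\{\Delta\ne0\}$. ∎

**Proof of the Theorem.** Suppose that a homeomorphism $h$ of $\mathbb P^2$ carries $R_1=B_1+E_1$ onto $R_2=B_2+E_2$. The points of $B_k\cap E_k$ are the points at which $R_k$ is not a topological surface. Removing them from $R_k$ leaves two connected pieces, with closures $B_k$ and $E_k$. These have genus $(b-1)(b-2)/2\ge3$ and $1$ respectively. So $h(B_1)=B_2$ and $h(E_1)=E_2$, and therefore $i(R_1)=i(R_2)$.

By Lemma 1 and Proposition 3, $R_1$ and $R_2$ lie in the same $\mathcal F(\mu)$. By Proposition 4, they lie in the same component of $\mathcal F$. The converse is Lemma 5 in the appendix. ∎

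**Remark.** Each $\mathcal F(\mu)$ is nonempty. Choose $\xi\in T_\mu$ with the $z_j$ distinct modulo $\Lambda$. The base points of the linear system spanned by $F_\xi$ and $G_\tau V$ are the $3n$ contact points. By Bertini's theorem, a general $F=F_\xi+QG_\tau$ is nonsingular away from them. At a contact point $p$ we have $dF=dF_\xi+Q(p)\,dG_\tau$, which is nonzero for general $Q$.

The components of $\mathcal F$ are thus exactly the sets $\mathcal F(\mu)$, one for each divisor $\mu$ of $m$. For $k\ge2$, taking $b=m=5^{k-1}$ gives a Zariski $k$-plet. Shimada proved that $\pi_1(\mathbb P^2\setminus R)\cong\mathbb Z$ for all $R\in\mathcal F$ when $3\nmid b$ [6, Theorem 1.2]. So, as in [7], this $k$-plet is $\pi_1$-equivalent.

## Appendix. The standard isotopy argument

**Lemma 5.** *If $R_1$ and $R_2$ lie in the same component of $\mathcal F$, then a diffeomorphism of $\mathbb P^2$ carries $R_1$ onto $R_2$.*

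*Proof.* The pairs $(B,E)$ of curves of degrees $b$ and $3$ with $B+E\in\mathcal F$ form a semialgebraic subset $\mathcal P$ of a product of two projective spaces. The sum map $\mathcal P\to\mathcal F$ is continuous and bijective. It is closed because the product is compact and $\mathcal P$ is the full preimage of $\mathcal F$. So it is a homeomorphism.

Two points in the same component of a semialgebraic set are joined by a continuous semialgebraic path [2, §§2.4–2.5]. By Puiseux's theorem, such a path splits into finitely many arcs, each of which can be parametrized analytically up to its endpoints. It therefore suffices to treat a family $B_t+E_t\in\mathcal F$, $0\le t\le1$, whose equations $F_t,G_t$ are smooth in $t$.

We claim that near each $(p,t_0)\in\mathbb P^2\times[0,1]$ there are local coordinates $(u,v)$ on $\mathbb P^2$, smooth in $t$, in which $B_t$ and $E_t$ do not depend on $t$. Work in an affine chart. If $p\notin B_{t_0}\cap E_{t_0}$, or if $m=1$, include the equations of the branches through $p$ among the coordinates.

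Otherwise, start with holomorphic coordinates $(x,v)$, where $v=G_t$. By Rouché's theorem, for $t$ near $t_0$ the function $F_t(x,0)$ has $m$ zeros near $p$, counted with multiplicity. Since the curve has type $(b,m)$, they form a single zero $a(t)$. This is a simple zero of $\partial_x^{m-1}F_t(x,0)$, so it is smooth in $t$. Hence
$$
F_t=(x-a(t))^m\,e_t(x)+v\,c_t(x,v),
$$
with $e_t$ and $c_t$ holomorphic and depending smoothly on $t$. At $(p,t_0)$ we have $e_t\ne0$ because the multiplicity is exactly $m$. We also have $c_t\ne0$ there, because $B_{t_0}$ is smooth and $m\ge2$. Put $u=(x-a(t))(e_t/c_t)^{1/m}$. Then $(u,v)$ are local coordinates with $E_t=\{v=0\}$ and $B_t=\{u^m+v=0\}$. This proves the claim.

In each chart $(u,v,t)$, the vector field $\partial/\partial t$ is tangent to the submanifolds $\bigcup_t B_t\times\{t\}$ and $\bigcup_t E_t\times\{t\}$. A partition of unity gives a vector field on $\mathbb P^2\times[0,1]$ that is tangent to both and has $t$-component $1$. As $\mathbb P^2$ is compact, its flow from $t=0$ to $t=1$ exists and gives the required diffeomorphism. ∎

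## References

1. E. Artal Bartolo, S. Bannai, T. Shirane, H. Tokunaga, *Torsion divisors of plane curves and Zariski pairs*, arXiv:1910.06490.
2. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
3. B. Guerville-Ballé, J.-B. Meilhan, *A linking invariant for algebraic curves*, Enseign. Math. 66 (2020); arXiv:1602.04916.
4. B. Guerville-Ballé, T. Shirane, *Non-homotopicity of the linking set of algebraic plane curves*, arXiv:1607.04951.
5. A. Takahashi, H. Tokunaga, *An explicit construction for $n$-contact curves to a smooth cubic via divisions and Zariski tuples*, arXiv:2008.13467.
6. I. Shimada, *Equisingular families of plane curves with many connected components*, Vietnam J. Math. 31 (2003), 193–205.
7. T. Shirane, *A note on splitting numbers for Galois covers and $\pi_1$-equivalent Zariski $k$-plets*, Proc. Amer. Math. Soc. 145 (2017), 1009–1017; arXiv:1601.03792.
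8. T. Shirane, *Connected numbers and the embedded topology of plane curves*, Canad. Math. Bull. 61 (2018), 650–658.
9. E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
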